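# Stochastic interacting wave functions for imperfect quantum measurements: a dimension-free error bound of optimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** When some outputs of a monitored quantum system go undetected, its conditional state typically has full rank. We approximate this state by $N$ stochastic wave functions that are driven by the measurement record and mixed with each other by matrix Brownian motions. For the outcome of any measurement, the mean relative entropy error is at most $\nu/(N-1)$, where $\nu-1$ is the mean number of undetected quanta. The bound depends on nothing else, and it allows unbounded Hamiltonians and coupling operators. The same quantity bounds the accumulated error in predicting the record, with no assumption of filter stability. For this error the order $\nu/N$ is optimal among all approximations of rank $N$. For $m$ qubits on a fixed time interval, $O(m)$ of our wave functions suffice, while reweighted or branching quantum trajectories can require exponentially many.

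*Keywords:* Belavkin equation, inefficient detection, interacting wave functions, particle filter, curse of dimensionality, hypercontractivity.

## 1. Introduction

This paper asks how many wave functions are needed to follow a quantum system under continuous, imperfect observation. The state space is a separable complex Hilbert space $\mathfrak h$, possibly of infinite dimension. Inner products are linear in the second argument.

### 1.1. Framework

A monitored open system has a Hamiltonian $H(t)$, detected channels $L_1(t),L_2(t),\dots$ and undetected channels $M_1(t),M_2(t),\dots$. For instance, a detector of efficiency $\eta$ splits a coupling operator $R$ into $L=\sqrt\eta\,R$ and $M=\sqrt{1-\eta}\,R$. We usually omit the time argument of these operators. Put
$$G=-\mathrm iH-\tfrac12\sum_\ell L_\ell^*L_\ell-\tfrac12\sum_kM_k^*M_k .$$
The state conditioned on the record $Y=(Y^\ell)$ obeys the Belavkin equation [2, 4, 24]
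$$
d\rho_t=\Big(G\rho_t+\rho_tG^*+\sum_\ell L_\ell\rho_tL_\ell^*+\sum_kM_k\rho_tM_k^*\Big)dt+\sum_\ell\big(L_\ell\rho_t+\rho_tL_\ell^*-2m_\ell(t)\rho_t\big)dW^\ell_t. \tag{1}
$$
Here $m_\ell(t)=\Re\operatorname{Tr}(L_\ell\rho_t)$, and the innovations $W^\ell_t=Y^\ell_t-2\int_0^tm_\ell(s)\,ds$ are independent Brownian motions. The mean state $\varrho_t=\mathbb E\rho_t$ solves the GKSL master equation.

Wave function methods are well understood in two extreme cases. If nothing is detected, $N$ independent quantum trajectories give expectation values with mean square error $O(1/N)$ in any dimension [10]. If everything is detected, the rank of $\rho_t$ does not increase. For this case Mora [18] represented $\rho_t$ exactly by a system of stochastic interacting wave functions, allowing unbounded operators. Numerical schemes based on such systems appear in [19], and a well-posedness theory for the operator equation is given in [16].

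Experiments lie between these extremes. Undetected channels raise the rank of $\rho_t$, and conditioning on the record spoils the usual Monte Carlo estimate. Gambetta and Wiseman [12] proposed averaging independent weighted trajectories. Jacobs [14] added a step that replaces trajectories of small weight by copies of heavy ones. Hush, Carvalho and Hope [13] used weighted trajectories in phase space. These methods resemble classical particle filters, which can require a number of particles exponential in the size of the system [5, 22]. To our knowledge, no wave function method for (1) has been proved to avoid this growth in general.

### 1.2. Contributions of the paper

We let each undetected channel act between the wave functions. Fix $N\ge2$. Let $\Xi^1,\Xi^2,\dots$ be $N\times N$ matrices whose entries are independent standard complex Brownian motions, generated independently of the record.

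**Stochastic system 1.** For $i=1,\dots,N$,
$$
d\psi^i_t=G\psi^i_t\,dt+\sum_\ell L_\ell\psi^i_t\,dY^\ell_t+\frac1{\sqrt N}\sum_k\sum_{j=1}^NM_k\psi^j_t\,d\Xi^k_{ij}(t). \tag{2}
$$

**Model 1.** Start (2) from independent centred complex Gaussian vectors with covariance $\rho_0/N$. Approximate $\rho_t$ by
$$
\hat\rho_t=\hat\sigma_t/\hat\Lambda_t,\qquad \hat\sigma_t=\sum_{i=1}^N|\psi^i_t\rangle\langle\psi^i_t|,\qquad \hat\Lambda_t=\operatorname{Tr}\hat\sigma_t .
$$

There is no resampling. Keeping only the diagonal of $\Xi^k$, without the factor $N^{-1/2}$, would give independent trajectories of the kind used in [12].

The error of Model 1 is governed by one number,
$$
\nu_t=1+\int_0^t\sum_k\operatorname{Tr}(M_k\varrho_sM_k^*)\,ds .
$$
The integral is the mean number of quanta lost up to time $t$. The term $1$ accounts for the sampling of $\rho_0$. Under the hypotheses of [18], we prove that every bounded observable $A$ satisfies
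$$
\mathbb E\,\big|\operatorname{Tr}(A\hat\rho_t)-\operatorname{Tr}(A\rho_t)\big|^2\le\frac{2\|A\|^2\,\nu_t}{N-1}.
$$
This follows from a relative entropy bound that holds for almost every individual record (Theorem 2.2).

We then show that $\nu_T/(N-1)$ also bounds the prediction error accumulated over all of $[0,T]$ (Theorem 2.3). If the filter forgets its initial state, the time-averaged error for every bounded observable is small uniformly in $T$ (Theorem 2.4). Finally, no approximation of rank $N$ improves the order of the prediction error in general, and mixtures of product vectors can need exponentially many terms (Theorem 2.5).

The proof identifies the solution of (2) with a random linear compression of the Fock space of the lost quanta. This compression is a continuous-time counterpart of the Gaussian tensor-train sketch of numerical linear algebra. Such sketches are known to preserve norms approximately when their rank is proportional to the order of the tensor [6, 7, 9, 21]. Here the order would be the number of time steps, which is infinite. Our main tool, Lemma 3.1, is a sharp two-sided moment inequality in which the number of quanta replaces the order. For $N=1$ it reduces to cases of Janson's strong hypercontractivity [15] (see also [8]). The use of Itô's formula to prove hypercontractivity goes back to Neveu [20]. We also use a fourth moment argument from [1, 17].

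Section 2 states the results and Section 3 proves them. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm, and $\|\cdot\|_1$ for both the trace norm and the total variation norm. Relative entropy is $\mathrm D(p\|q)=\int\log(dp/dq)\,dp$, so Pinsker's inequality reads $\|p-q\|_1^2\le2\mathrm D(p\|q)$. We set
$$\kappa_N=\log\frac N{N-1}\le\frac1{N-1}.$$

## 2. Main results

### 2.1. The conditional state and the solution of Stochastic system 1

We use the hypotheses of [11, 18], applied to all channels together.

**Hypothesis 1.** There is a non-negative self-adjoint operator $C$, with graph norm $\|x\|_C^2=\|x\|^2+\|Cx\|^2$, and there are non-decreasing functions $K,\alpha\ge0$ such that the following hold for all $t\geq0$.

- **(H1)** The operators $G(t),L_\ell(t),M_k(t)$ are defined on $\mathcal D(C)$. Extended by zero outside $\mathcal D(C)$, they are jointly Borel in $(t,x)$.
- **(H2)** $\|G(t)x\|^2\le K(t)\|x\|_C^2$ on $\mathcal D(C)$.
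- **(H3)** $2\Re\langle x,Gx\rangle+\sum_\ell\|L_\ell x\|^2+\sum_k\|M_kx\|^2=0$ on $\mathcal D(C)$.
- **(H4)** $2\Re\langle C^2x,Gx\rangle+\sum_\ell\|CL_\ell x\|^2+\sum_k\|CM_kx\|^2\le\alpha(t)\|x\|_C^2$ on a fixed core of $C^2$.

Moreover, $\rho_0=\sum_k|u_k\rangle\langle u_k|$ with $\sum_k\|u_k\|^2=1$ and $\sum_k\|Cu_k\|^2<\infty$.

Hypothesis 1 is assumed throughout. In finite dimension, with locally bounded measurable coefficients, it holds with $C=0$.

Fix an arbitrary horizon $T$. Under a reference probability $\mathbb Q$, let the following processes be independent:

- real Brownian motions $Y^\ell$ on $[0,T]$;
- complex Brownian motions $Z^k$ and $\Xi^k_{ij}$ on $[-1,T]$, which vanish at time $-1$ and satisfy $dZ\,d\bar Z=dt$ and $dZ\,dZ=0$.

The interval $[-1,0]$ serves only to generate the initial data. Let $(\mathfrak F_t)$ be the augmented filtration of $(Y,\Xi)$. The auxiliary noise $Z$ is used to define the exact state, through the equation
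$$
d\phi_t=G\phi_t\,dt+\sum_\ell L_\ell\phi_t\,dY^\ell_t+\sum_kM_k\phi_t\,dZ^k_t,\qquad \phi_0=\sum_kZ^k_0\,u_k. \tag{3}
$$

A *$C$-solution* of (2) or (3) is a continuous adapted process that satisfies the integral equation, lies in $\mathcal D(C)$ (componentwise) almost surely at each time, and has $\sup_{t\le T}\mathbb E_{\mathbb Q}\|\cdot\|_C^2<\infty$.

We use the following result of Fagnola and Mora [11, Theorems 2.4 and 2.7]. *For every initial datum with finite mean square $C$-norm, the linear equation in (3) has a unique $C$-solution, and its squared norm is a martingale.* Their theorem is stated for real noises. It applies because $M_k\,dZ^k$ amounts to two real channels, $M_k/\sqrt2$ and $\mathrm iM_k/\sqrt2$. By a time shift it also applies from any starting time.

The conditional state and the physical probability are
$$
\sigma_t=\mathbb E_{\mathbb Q}\big[\,|\phi_t\rangle\langle\phi_t|\;\big|\,Y\big],\qquad\Lambda_t=\operatorname{Tr}\sigma_t,\qquad\rho_t=\sigma_t/\Lambda_t,\qquad \mathbb P=\Lambda_T\cdot\mathbb Q\ \text{ on }\mathfrak F_T. \tag{4}
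$$
This is the standard construction of the physical solution of (1) [2, 3]. When all $M_k$ vanish it gives the state of [18]. We work with (4), so no uniqueness theorem for (1) in infinite dimension is needed.

Under $\mathbb P$, the process $Y$ is the record of the true system, while $\Xi$ keeps its law and stays independent of $Y$. We write $\mathbb E$ for expectation under $\mathbb P$. Traces involving unbounded operators are understood as
$$
m_\ell(t)=\Lambda_t^{-1}\,\Re\,\mathbb E_{\mathbb Q}\big[\langle\phi_t,L_\ell\phi_t\rangle\,\big|\,Y\big],\qquad \nu_t=1+\int_0^t\sum_k\mathbb E_{\mathbb Q}\|M_k\phi_s\|^2ds .
$$
By (H2) and (H3), $\nu_t$ is finite. In Model 1 we take $\psi^i_0=N^{-1/2}\sum_k\Xi^k_{i1}(0)\,u_k$, and we put $\Psi_t=(\psi^1_t,\dots,\psi^N_t)\in\mathfrak h\otimes\mathbb C^N$.

**Theorem 2.1.** *Stochastic system 1 has a unique $C$-solution. The process $\hat\Lambda$ is a $\mathbb Q$-martingale, and $\mathbb E_{\mathbb Q}[\hat\sigma_t\mid Y]=\sigma_t$.*

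*Proof.* See Section 3.2. ∎

### 2.2. The error at a given time

Let $\Pi$ be a normalized positive operator valued measure (POVM) on a standard Borel space. We write $\Pi\rho$ for the measure $B\mapsto\operatorname{Tr}(\rho\,\Pi(B))$, and we set $\mathrm D_\Pi(\rho\|\rho')=\mathrm D(\Pi\rho\|\Pi\rho')$.

**Theorem 2.2.** *Let $t\in[0,T]$. Then $\hat\Lambda_t>0$ $\mathbb P$-almost surely. There is a function $\nu_t(Y)\ge0$ of the record, not depending on $N$, such that $\mathbb E\,\nu_t(Y)=\nu_t$ and, for $\mathbb P$-almost every record and every POVM $\Pi$,*
$$
0\le\mathbb E\big[\log(\Lambda_t/\hat\Lambda_t)\,\big|\,Y\big]\le\kappa_N\nu_t(Y),\qquad 
\mathbb E\big[\mathrm D_\Pi(\rho_t\|\hat\rho_t)\,\big|\,Y\big]\le\kappa_N\nu_t(Y). \tag{5}
$$
*Consequently, for every bounded self-adjoint $A$,*
$$
\mathbb E\,|\operatorname{Tr}A(\hat\rho_t-\rho_t)|^2\le2\|A\|^2\kappa_N\nu_t,\qquad\mathbb E\,\|\hat\rho_t-\rho_t\|_2^2\le18\,\kappa_N\nu_t. \tag{6}
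$$

*Proof.* See Section 3.3. ∎

Physically, $\nu_t(Y)-1$ is the posterior mean of the number of lost quanta. The first bound in (5) controls the error in the log-likelihood of the record. In the second, $\Pi$ may be chosen after seeing the record. No dimension-free bound in trace norm is possible, since $\hat\rho_t$ has rank at most $N$.

**Remark 2.1.** The method also covers repeated measurements of any kind, including counting and feedback. For a given record, let $\sigma\mapsto\sum_{k\ge0}K_{j,k}\sigma K_{j,k}^*$ be the operation performed at step $j$, and suppose that the unnormalized state after $n$ steps is non-zero. Set
$$
\Psi_j=\Big(K_{j,0}\otimes I+N^{-1/2}\sum_{k\ge1}K_{j,k}\otimes(\Xi^k_j-\Xi^k_{j-1})\Big)\Psi_{j-1}.
$$
Then (5) holds at step $n$ for every such record, with $n+1$ in place of $\nu_t(Y)$. The proof is in Section 3.3.

### 2.3. Long times

For $x\in\mathcal D(C)$, let $\Phi_{s,t}x$ be the solution at time $t$ of the linear equation in (3), started from $x$ at time $s$. It depends only on the noise increments over $[s,t]$, and $\Phi_{s,t}$ extends to an isometry $\mathfrak h\to L^2(\mathbb Q;\mathfrak h)$.

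For an event $B$ determined by the increments of $Y$ over $[s,t]$, set
$$\Pi_{s,t}(B)=\Phi_{s,t}^*\mathbf 1_B\Phi_{s,t}.$$
This defines a POVM. The measure $\Pi_{s,t}\rho$ is the law of the record on $[s,t]$ predicted from the state $\rho$ at time $s$. We also put $\hat m_\ell(t)=\hat\Lambda_t^{-1}\sum_i\Re\langle\psi^i_t,L_\ell\psi^i_t\rangle$.

**Theorem 2.3.** *For all $0\le t_0<\dots<t_J\le T$,*
$$
\sum_{j=0}^{J-1}\mathbb E\,\mathrm D_{\Pi_{t_j,t_{j+1}}}(\rho_{t_j}\|\hat\rho_{t_j})\le\kappa_N\nu_T. \tag{7}
$$
*Moreover,*
$$
\mathbb E\int_0^T\sum_\ell|\hat m_\ell(t)-m_\ell(t)|^2\,dt\le\tfrac12\kappa_N\nu_T. \tag{8}
$$

*Proof.* See Section 3.4. ∎

Thus, when quanta are lost at a bounded mean rate, the prediction error per unit time is $O(1/N)$ uniformly in $T\ge1$. No mixing or stability is assumed.

For arbitrary observables some forgetting is required. Given $\rho=\sum_n|x_n\rangle\langle x_n|$, let
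$$
\mathcal T_{s,t}\rho=\sum_n\mathbb E_{\mathbb Q}\big[\,|\Phi_{s,t}x_n\rangle\langle\Phi_{s,t}x_n|\;\big|\,Y\big]
$$
be the unnormalized filter started from $\rho$. It does not depend on the decomposition, because $\mathbb E_{\mathbb Q}[\mathbf 1_B\operatorname{Tr}(A\,\mathcal T_{s,t}\rho)]=\operatorname{Tr}(\rho\,\Phi_{s,t}^*\mathbf 1_BA\,\Phi_{s,t})$ for bounded $A$. Define
$$
\beta(\tau)=\sup\ \mathbb E_{\mathbb Q}\Big[\min(\operatorname{Tr}a,\operatorname{Tr}b)\,\Big\|\frac a{\operatorname{Tr}a}-\frac b{\operatorname{Tr}b}\Big\|_1\Big],\qquad a=\mathcal T_{s,s+\tau}\rho,\quad b=\mathcal T_{s,s+\tau}\rho' .
$$
The supremum is over $s\geq 0$ and all density operators $\rho,\rho'$. So $\beta(\tau)$ measures the distance between two exact filters that have read the same record for a time $\tau$.

**Theorem 2.4.** *Suppose that $\sum_k\|M_k(t)x\|^2\le\lambda\|x\|^2$ for all $t$ and all $x\in\mathcal D(C)$. Then, for all $\tau>0$, $J\ge1$ and bounded self-adjoint $A$,*
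$$
\frac1J\sum_{j=1}^J\mathbb E\,|\operatorname{Tr}A(\hat\rho_{j\tau}-\rho_{j\tau})|\le\|A\|\Big(2\beta(\tau)+6\sqrt{\kappa_N(1+\lambda\tau)}\Big).
$$

*Proof.* See Section 3.5. ∎

This is a quantitative analogue of the time-average consistency of classical particle filters [23]. If $\beta$ decays exponentially, a choice $\tau\asymp\log N$ gives the error $O(\sqrt{\log N/N})$ for all $J$.

**Remark 2.2.** For Model 1, the growth in (6) cannot be removed without a forgetting assumption. Take $\mathfrak h=\mathbb C^2$, $H=0$, no detected channel, $M_1=|1\rangle\langle1|$, and the initial vector $(|0\rangle+|1\rangle)/\sqrt2$. The two diagonal entries of $\rho_t$ stay equal. By the equality case of Lemma 3.1, the logarithm of their ratio in $\hat\rho_t$ is Gaussian with mean $-t/N$ and variance $2t/N$.

### 2.4. Lower bounds

**Theorem 2.5.**

**(a)** *For every $N\ge1$ there is a system on $\mathbb C^{2N}$, with pure initial state and $\nu_j=1+j$ for integer $j$, that has the following property. Almost surely, for every integer $j\ge1$ and every density operator $\rho'$ of rank at most $N$,*
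$$
\mathrm D_{\Pi_{j,j+1}}(\rho_j\|\rho')\ge\frac1{400N}.
$$

**(b)** *For every $m\ge1$ there is a system of $m$ non-interacting qubits, with pure product initial state and $\nu_1=1+m$, that has the following property. Almost surely, for every $N$ and every mixture $\rho'$ of $N$ pure product states,*
$$
\mathrm D_{\Pi_{1,2}}(\rho_1\|\rho')\ge\frac m{700}-\log N.
$$

*Proof.* See Section 3.6. ∎

In (a), take $T$ to be an integer and $t_j=j$. The left side of (7) is then at least $(\nu_T-2)/(400N)$ for every approximation of rank $N$, even one computed from the exact state. Hence (7) is optimal up to a universal constant.

Part (b) applies to any method that evolves each wave function by unravelling the individual channels and otherwise only reweights, copies or discards wave functions, as in [12, 14]. On this system such a method produces only product vectors, so it needs exponentially many of them to keep the error bounded. For Model 1 the mean of the same error is at most $(1+m)/(N-1)$, by (5).

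### 2.5. Examples

**Example 1 (inefficient position measurement).** Let $\mathfrak h=L^2(\mathbb R)$, $H=-\partial_x^2+V$, $L_1=\sqrt\eta\,\gamma x$ and $M_1=\sqrt{1-\eta}\,\gamma x$, with $\gamma>0$ and $0<\eta\le1$. Assume that $V\in C^2(\mathbb R,\mathbb R)$, that $V$ and $V''$ grow at most quadratically, and that $V'$ grows at most linearly.

For $\eta=1$, conditions (H1)–(H4) hold with $C=-\partial_x^2+x^2$ [11, Section 5.1]. Splitting a channel does not change the sums in these conditions, so they hold for every $\eta$. For $\rho_0$ as in Hypothesis 1, (8) gives
$$
\mathbb E\int_0^T|\operatorname{Tr}x(\hat\rho_t-\rho_t)|^2dt\le\frac{1}{2\eta\gamma^2(N-1)}\Big(1+(1-\eta)\gamma^2\int_0^T\operatorname{Tr}(x^2\varrho_t)\,dt\Big).
$$

**Example 2 (many qubits).** Let $\mathfrak h=(\mathbb C^2)^{\otimes m}$, with arbitrary Hamiltonian and detected channels, and suppose that $\sum_kM_k^*M_k\le\gamma mI$. By (6), the root mean square error at time $t$ is at most $\varepsilon\|A\|$ as soon as
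$$N\ge1+2(1+\gamma mt)/\varepsilon^2 .$$
The model stores $N2^m$ numbers, against $4^m$ for the density matrix.

## 3. Proofs

### 3.1. A random compression of Fock space

Every square integrable function of $Z$ is an orthogonal sum of iterated Itô integrals of deterministic kernels against the $dZ^k$ and $d\bar Z^k$. Let $\Gamma$ be the closed span of the constants and of those integrals that contain no $d\bar Z^k$. This is the Fock space of the undetected channels. The number operator $\mathcal N$ multiplies an integral of order $n$ by $n$.

Let $\mathfrak K$ be a separable Hilbert space. For a kernel $F$ with values in $\mathfrak K\otimes\mathbb C^N$, define
$$
S\sum_{k_1,\dots,k_n}\int_{s_1<\dots<s_n}dZ^{k_n}_{s_n}\cdots dZ^{k_1}_{s_1}\,F_k(s)=N^{-n/2}\sum_{k_1,\dots,k_n}\int_{s_1<\dots<s_n}d\Xi^{k_n}_{s_n}\cdots d\Xi^{k_1}_{s_1}\,F_k(s),
$$
where the matrices act on $\mathbb C^N$. On constants, $S$ is the identity. Since $(d\Xi^k)^*d\Xi^{k'}=N\delta_{kk'}I\,ds$, the map $S$ is an isometry from $\mathfrak K\otimes\mathbb C^N\otimes\Gamma$ into the square integrable $\mathfrak K\otimes\mathbb C^N$-valued functions of $\Xi$. It commutes with bounded operators acting on $\mathfrak K$.

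In this subsection $\mathbb E$ averages over $\Xi$, and $\|Sf\|$ is the random norm in $\mathfrak K\otimes\mathbb C^N$. Thus $\mathbb E\|Sf\|^2=\|f\|^2$.

For $g\in L^2([-1,T];\ell^2)$, let $e(g)=\exp\big(\sum_k\int g_k\,dZ^k\big)$. Then
$$\langle e(g),e(h)\rangle=e^{\langle g,h\rangle},\qquad c^{\mathcal N}e(g)=e(cg).$$
The vectors $e(g)$, with $g$ bounded and having finitely many non-zero components, are total in $\Gamma$. Expanding in iterated integrals gives $S(x\otimes e(g))=x(T)$, where
$$
dx(s)=N^{-1/2}\sum_kg_k(s)\,d\Xi^k_s\,x(s),\qquad x(-1)=x. \tag{9}
$$

**Lemma 3.1.** *Let $q>1-N$, $c=1+(q-1)/N$ and $f\in\mathfrak K\otimes\mathbb C^N\otimes\Gamma$. Then*
$$
\big(\mathbb E\|Sf\|^{2q}\big)^{1/q}\le\langle f,c^{\mathcal N}f\rangle\quad\text{if }q\ge1,\qquad
\big(\mathbb E\|Sf\|^{2q}\big)^{1/q}\ge\langle f,c^{\mathcal N}f\rangle\quad\text{if }q\le1 .
$$
*For $q=0$ the left side means $\exp\mathbb E\log\|Sf\|^2$.*

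*If $f=y\otimes v\otimes e(g)\neq0$, then $\log(\|Sf\|^2/\|f\|^2)$ is Gaussian with mean $-\|g\|^2/N$ and variance $2\|g\|^2/N$, and equality holds for every $q$.*

*Proof.* First let $f=\sum_\alpha x_\alpha\otimes e(g_\alpha)$ be a finite sum, with each $g_\alpha$ bounded and having finitely many non-zero components. Let $x_\alpha(s)$ solve (9) with $g=g_\alpha$ and initial value $x_\alpha$. Define
$$
X_s=\sum_\alpha x_\alpha(s)\otimes e\big(\sqrt c\,g_\alpha\mathbf 1_{(s,T]}\big),\qquad
X^k_s=\sum_\alpha g_{\alpha,k}(s)\,x_\alpha(s)\otimes e\big(\sqrt c\,g_\alpha\mathbf 1_{(s,T]}\big),
$$
and put $R_s=\|X_s\|^2$ and $b_s=\sum_k\|X^k_s\|^2$. Explicitly,
$$
R_s=\sum_{\alpha,\alpha'}\langle x_\alpha(s),x_{\alpha'}(s)\rangle\exp\Big(c\int_s^T\langle g_\alpha(r),g_{\alpha'}(r)\rangle\,dr\Big).
$$
Hence $R_{-1}=\langle f,c^{\mathcal N}f\rangle$ and $R_T=\|Sf\|^2$.

By (9), the drift of $\langle x_\alpha,x_{\alpha'}\rangle$ is $\langle g_\alpha(s),g_{\alpha'}(s)\rangle\langle x_\alpha,x_{\alpha'}\rangle$. Write $X_{s,i},X^k_{s,j}\in\mathfrak K\otimes\Gamma$ for the components in $\mathbb C^N$. Itô's formula gives
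$$
dR_s=(1-c)\,b_s\,ds+\frac2{\sqrt N}\,\Re\sum_{k,i,j}\langle X_{s,i},X^k_{s,j}\rangle\,d\Xi^k_{ij}(s).
$$
By the Cauchy–Schwarz inequality,
$$
\frac{d\langle R\rangle_s}{ds}=\frac2N\sum_{k,i,j}|\langle X_{s,i},X^k_{s,j}\rangle|^2\le\frac2N\,R_sb_s. \tag{10}
$$

For $\epsilon>0$, let $\varphi(r)=(r+\epsilon)^q/q$, or $\varphi(r)=\log(r+\epsilon)$ if $q=0$. Since $1-c=(1-q)/N$, the drift of $\varphi(R_s)$ equals
$$
(1-q)(R_s+\epsilon)^{q-1}\Big[\frac{b_s}N-\frac1{2(R_s+\epsilon)}\frac{d\langle R\rangle_s}{ds}\Big].
$$
The bracket is non-negative by (10). The processes $x_\alpha$ have moments of all orders, so the stochastic integral in $\varphi(R_s)$ has mean zero. Therefore
$$\mathbb E\,\varphi(\|Sf\|^2)\ge\varphi(\langle f,c^{\mathcal N}f\rangle)\qquad\text{if }q\le1,$$
and the opposite inequality holds if $q\ge1$.

Now let $f$ be general. If $q\le1$, then $c^{\mathcal N}$ is bounded and $\varphi$ is Lipschitz on $[0,\infty)$. Also $f_n\to f$ implies $\|Sf_n\|^2\to\|Sf\|^2$ in $L^1$. So the inequality extends by density.

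If $q>1$, we may assume $\langle f,c^{\mathcal N}f\rangle<\infty$. Approximate $c^{\mathcal N/2}f$ by finite sums $h_n$ as above, apply the inequality to $c^{-\mathcal N/2}h_n$, and use Fatou's lemma. In both cases we finish by letting $\epsilon\downarrow0$, using monotone convergence.

Finally, let $f=y\otimes v\otimes e(g)$ and take $c=1$ in the computation. Then $b_s=|g(s)|^2R_s$, and (10) is an equality. So $R$ is the exponential martingale of a Gaussian martingale of total variance $2\|g\|^2/N$. This gives the stated law, and both sides of the inequality equal $\|f\|^2e^{(q-1)\|g\|^2/N}$. The case of general $g$ follows by approximation. ∎

Take $q=0$ and $N\ge2$, so that $c=1-1/N$. Jensen's inequality for the spectral measure of $\mathcal N$ then gives, for $f\neq0$,
$$
0\le\|f\|^2\,\mathbb E\log\frac{\|f\|^2}{\|Sf\|^2}\le\kappa_N\langle f,\mathcal Nf\rangle. \tag{11}
$$
The lower bound is Jensen's inequality applied to $\mathbb E\|Sf\|^2=\|f\|^2$.

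**Lemma 3.2.** *Let $f\in\mathfrak h\otimes\mathbb C^N\otimes\Gamma$ be a unit vector with $\langle f,\mathcal Nf\rangle<\infty$. Let $\rho$ and $\hat\rho$ be the reduced states on $\mathfrak h$ of $f$ and of $Sf/\|Sf\|$. Then, for every POVM $\Pi$,*
$$\mathbb E\,\mathrm D_\Pi(\rho\|\hat\rho)\le\kappa_N\langle f,\mathcal Nf\rangle .$$

*Proof.* By (11), $Sf\ne0$ almost surely. Suppose first that $\Pi=(\Pi_a)$ has finitely many outcomes, and put $f_a=\Pi_a^{1/2}f$. Then
$$\operatorname{Tr}(\Pi_a\rho)=\|f_a\|^2,\qquad \operatorname{Tr}(\Pi_a\hat\rho)=\|Sf_a\|^2/\|Sf\|^2 .$$
Hence
$$
\mathrm D_\Pi(\rho\|\hat\rho)=\sum_{a:\,f_a\ne0}\|f_a\|^2\log\frac{\|f_a\|^2}{\|Sf_a\|^2}+\log\|Sf\|^2 .
$$
By (11), the last term has a finite non-positive mean, and the mean of the sum is at most $\kappa_N\sum_a\langle f_a,\mathcal Nf_a\rangle=\kappa_N\langle f,\mathcal Nf\rangle$.

For a general POVM, relative entropy is the increasing limit of its values along a refining sequence of finite partitions that generates the Borel sets. Monotone convergence completes the proof. ∎

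### 3.2. Proof of Theorem 2.1

We begin with an energy identity. By (H2) and (H3), the maps $x\mapsto Gx$ and $x\mapsto((L_\ell x)_\ell,(M_kx)_k)$ are bounded for the norm $\|\cdot\|_C$, uniformly on $[0,T]$.

Let $0<c\le1$. Let $X$ be a $C$-solution of (2) or (3), with the $M_k$ in the stochastic integrals multiplied by $\sqrt c$ and with $G$ unchanged. Doob's inequality gives $\mathbb E_{\mathbb Q}\sup_t\|X_t\|^2<\infty$. By the Burkholder–Davis–Gundy inequality, the stochastic integrals in Itô's formula for $\|X_t\|^2$ are therefore martingales. Using (H3), we find that
$$
\|X_t\|^2+(1-c)\int_0^t\sum_k\|M_kX_s\|^2ds\quad\text{is a }\mathbb Q\text{-martingale.} \tag{12}
$$
For (2), we used $N^{-1}\sum_{i,j}\|M_k\psi^j\|^2=\|M_k\Psi\|^2$.

Apply (12) with $c=1$ to the difference of two solutions. This shows that $C$-solutions are unique, and that they depend isometrically on their initial data in $L^2(\mathbb Q)$.

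In the next lemma, operators on $\Gamma$ act on the variable $Z$ with $Y$ held fixed, and $e_1$ is the first basis vector of $\mathbb C^N$.

**Lemma 3.3.**

**(a)** *For almost every $Y$, the vector $\phi_t$ belongs to $\mathfrak h\otimes\Gamma$. The process $\Psi_t=S(\phi_t\otimes e_1)$ has a version that is the $C$-solution of (2). Moreover, $\mathbb E_{\mathbb Q}\langle\phi_t,\mathcal N\phi_t\rangle=\nu_t$.*

**(b)** *For $x\in\mathcal D(C)\otimes\mathbb C^N$, the solution of (2) started from $x$ at time $s$ is $S\Phi_{s,t}x$, and*
$$
\mathbb E_{\mathbb Q}\langle\Phi_{s,t}x,\mathcal N\Phi_{s,t}x\rangle=\int_s^t\sum_k\mathbb E_{\mathbb Q}\|M_k\Phi_{s,r}x\|^2dr .
$$

**(c)** *With the noise up to time $s$ held fixed, $\phi_t=\Phi_{s,t}\phi_s$ and $\Psi_t=S\Phi_{s,t}\Psi_s$.*

*Proof.* Let $P_\Gamma$ be the orthogonal projection onto $\Gamma$. Let $\mathcal J$ be one of the three contractions
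$$
P_\Gamma,\qquad c^{\mathcal N/2}P_\Gamma\quad(0<c<1),\qquad SP_\Gamma(\,\cdot\otimes e_1).
$$
Each preserves adaptedness, with $\Xi$ replacing $Z$ in the third case. Each acts only on the variable $Z$. It therefore commutes with the bounded maps $G,L_\ell,M_k:\mathcal D(C)\to\mathfrak h$, and with integrals against $dt$ and $dY^\ell$. It sends $\int h\,dZ^k$ to, respectively,
$$
\int\mathcal Jh\,dZ^k,\qquad\sqrt c\int\mathcal Jh\,dZ^k,\qquad N^{-1/2}\int d\Xi^k\,\mathcal Jh .
$$
For elementary integrands these rules follow from the definitions, because multiplying an iterated integral by a later increment adds one integration. The Itô isometry extends them to all square integrable adapted integrands.

Apply $\mathcal J$ to the integral form of (3). The right side of the resulting equation is a continuous version of $\mathcal J\phi$, and $\sup_t\mathbb E_{\mathbb Q}\|\mathcal J\phi_t\|_C^2<\infty$.

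The first choice shows that $P_\Gamma\phi$ solves (3). By uniqueness, $P_\Gamma\phi=\phi$.

The third choice shows that $S(\phi\otimes e_1)$ solves (2). Its initial value is $N^{-1/2}\sum_ku_k\otimes\Xi^k_0e_1$, as required.

For the second choice the initial value is $\sqrt c\,\phi_0$. Taking expectations in (12) gives
$$
\mathbb E_{\mathbb Q}\Big\langle\phi_t,\frac{1-c^{\mathcal N}}{1-c}\,\phi_t\Big\rangle=1+\int_0^t\sum_k\mathbb E_{\mathbb Q}\|c^{\mathcal N/2}M_k\phi_s\|^2ds .
$$
Monotone convergence as $c\uparrow1$ proves (a).

The same argument, started at time $s$ from the deterministic vector $x$, proves (b).

For (c), uniqueness gives both formulas when the datum at time $s$ is a simple random variable with values in $\mathcal D(C)$, or in $\mathcal D(C)\otimes\mathbb C^N$. Such data are dense in $L^2$, and both sides of each formula depend isometrically on the datum. ∎

Existence for Stochastic system 1 follows from Lemma 3.3(a). Uniqueness and the martingale property follow from (12). Finally, $S$ is an isometry that commutes with every bounded operator $A$ on $\mathfrak h$. Hence $\mathbb E_{\mathbb Q}[\langle\Psi_t,A\Psi_t\rangle\mid Y]=\operatorname{Tr}(A\sigma_t)$, which proves Theorem 2.1. ∎

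### 3.3. Proof of Theorem 2.2

We need a form of the fourth moment argument of [1, 17].

**Lemma 3.4.** *Let $\mathcal E_j$ be independent exponential variables of mean one. Let $(\delta_j)$ be real and absolutely summable, with $\sum_j\delta_j=0$. Then*
$$\mathbb E\Big|\sum_j\delta_j\mathcal E_j\Big|\ge\frac13\Big(\sum_j\delta_j^2\Big)^{1/2}.$$

*Proof.* The sum equals $X=\sum_j\delta_j(\mathcal E_j-1)$. We have $\mathbb EX^2=\sum_j\delta_j^2$. Since $\mathbb E(\mathcal E_j-1)^4=9$,
$$\mathbb EX^4=3(\mathbb EX^2)^2+6\sum_j\delta_j^4\le9(\mathbb EX^2)^2 .$$
Hölder's inequality gives $\mathbb E|X|\ge(\mathbb EX^2)^{3/2}(\mathbb EX^4)^{-1/2}$, and the claim follows. ∎

Fix a record for which $\Lambda_t>0$ and Lemma 3.3(a) applies. Put
$$
f=\Lambda_t^{-1/2}\,\phi_t\otimes e_1\in\mathfrak h\otimes\mathbb C^N\otimes\Gamma,\qquad\nu_t(Y)=\langle f,\mathcal Nf\rangle .
$$
Then $f$ is a unit vector whose reduced state is $\rho_t$, and $Sf=\Lambda_t^{-1/2}\Psi_t$. Also
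$$\mathbb E\,\nu_t(Y)=\mathbb E_{\mathbb Q}\langle\phi_t,\mathcal N\phi_t\rangle=\nu_t ,$$
so $\nu_t(Y)$ is finite $\mathbb P$-almost surely.

Given $Y$, the noise $\Xi$ has the same law under $\mathbb P$ and $\mathbb Q$. Therefore (11) gives the positivity of $\hat\Lambda_t$ and the first part of (5). Lemma 3.2 gives the second part. The exceptional set of records does not depend on $\Pi$.

Let $\Delta=\hat\rho_t-\rho_t$. If $\|A\|=1$, the POVM $\Pi_\pm=(I\pm A)/2$ satisfies $\|\Pi\Delta\|_1=|\operatorname{Tr}(A\Delta)|$. Pinsker's inequality and (5) give the first bound in (6).

For the second bound, let $\Theta$ be the isometry from $\mathfrak h$ into an $L^2$ space that sends a fixed orthonormal basis to independent standard complex Gaussian variables. Take $\Pi(B)=\Theta^*\mathbf 1_B\Theta$, and diagonalize $\Delta=\sum_j\delta_j|v_j\rangle\langle v_j|$. The measure $\Pi\Delta$ has density $\sum_j\delta_j|\Theta v_j|^2$, where the $|\Theta v_j|^2$ are independent exponential variables of mean one. Lemma 3.4 and Pinsker's inequality give
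$$
\|\Delta\|_2^2\le9\|\Pi\Delta\|_1^2\le18\,\mathrm D_\Pi(\rho_t\|\hat\rho_t).
$$
Taking expectations and using (5) proves Theorem 2.2. ∎

For Remark 2.1, take $T=n$, put $f_0=\phi_0$, and define
$$f_j=\Big(K_{j,0}+\sum_{k\ge1}(Z^k_j-Z^k_{j-1})K_{j,k}\Big)f_{j-1}.$$
The reduced operator of $f_n$ on $\mathfrak h$ is the unnormalized conditional state, and $S(f_n\otimes e_1)=\Psi_n$. The vector $f_n$ contains iterated integrals of order at most $n+1$. So (11) and Lemma 3.2 give the claim.

### 3.4. Proof of Theorem 2.3

By Theorem 2.1, $\hat{\mathbb P}=\hat\Lambda_T\cdot\mathbb Q$ is a probability on $\mathfrak F_T$. Theorem 2.2 gives
$$
\mathrm D(\mathbb P\|\hat{\mathbb P})=\mathbb E\log(\Lambda_T/\hat\Lambda_T)\le\kappa_N\nu_T. \tag{13}
$$

Let $B$ be an event determined by the increments of $Y$ over $[s,t]$. By Lemma 3.3(c) and the isometry of $S$,
$$
\mathbb E_{\mathbb Q}[\Lambda_t\mathbf 1_B\mid\mathfrak F_s]=\operatorname{Tr}(\sigma_s\Pi_{s,t}(B)),\qquad\mathbb E_{\mathbb Q}[\hat\Lambda_t\mathbf 1_B\mid\mathfrak F_s]=\operatorname{Tr}(\hat\sigma_s\Pi_{s,t}(B)).
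$$
So, given $\mathfrak F_s$, these increments have law $\Pi_{s,t}\rho_s$ under $\mathbb P$ and law $\Pi_{s,t}\hat\rho_s$ under $\hat{\mathbb P}$.

Apply the chain rule for relative entropy along $\mathfrak F_{t_0}\subset\dots\subset\mathfrak F_{t_J}$. Restricting each conditional law to the increments of $Y$ can only decrease relative entropy. Together with (13), this proves (7).

We turn to (8). Itô's formula shows that $d\hat\Lambda_t$ equals $2\hat\Lambda_t\sum_\ell\hat m_\ell\,dY^\ell_t$ plus stochastic integrals against $\Xi$. By Girsanov's theorem, the processes $\hat W^\ell=Y^\ell-2\int\hat m_\ell\,dt$ are independent $(\mathfrak F_t)$-Brownian motions under $\hat{\mathbb P}$.

Similarly, under $\|\phi_T\|^2\cdot\mathbb Q$, the $Y^\ell$ are independent Brownian motions with the integrable drifts $2\Re\langle\phi_t,L_\ell\phi_t\rangle/\|\phi_t\|^2$ added. This measure restricts to $\mathbb P$ on $\mathfrak F_T$. By Bayes' formula, the conditional means of the drifts given $\mathfrak F_t$ are $2m_\ell(t)$. The innovation theorem then shows that the $W^\ell=Y^\ell-2\int m_\ell\,dt$ are independent $(\mathfrak F_t)$-Brownian motions under $\mathbb P$.

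For $r\in\mathbb N$, set $\theta_\ell=2(m_\ell-\hat m_\ell)$ when $\ell\le r$ and $|m_\ell-\hat m_\ell|\le r$. Otherwise set $\theta_\ell=0$. Put
$$
F=\sum_\ell\int_0^T\theta_\ell\,d\hat W^\ell-\frac12\int_0^T|\theta|^2dt .
$$
Since $\theta$ is bounded, $\mathbb E_{\hat{\mathbb P}}\,e^F=1$. The entropy inequality therefore gives $\mathbb EF\le\mathrm D(\mathbb P\|\hat{\mathbb P})$.

On the other hand, $d\hat W^\ell=dW^\ell+2(m_\ell-\hat m_\ell)\,dt$, so $\mathbb EF=\frac12\mathbb E\int_0^T|\theta|^2dt$. Letting $r\to\infty$ and using (13) proves (8). ∎

### 3.5. Proof of Theorem 2.4

Assume $\|A\|\le1$ and take $T=J\tau$. Fix $s=(j-1)\tau$ and $t=j\tau$, and condition on $\mathfrak F_s$. Put
$$
a=\mathcal T_{s,t}\rho_s,\qquad b=\mathcal T_{s,t}\hat\rho_s,\qquad\hat b=\hat\sigma_t/\hat\Lambda_s,\qquad D_j=\mathrm D_{\Pi_{s,t}}(\rho_s\|\hat\rho_s).
$$
In this proof, $\mathbb E_{\mathbb Q}$ averages only over the noise on $[s,t]$.

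By Lemma 3.3(c), $a=\sigma_t/\Lambda_s$. Under $\mathbb P$, the noise on $[s,t]$ therefore has conditional density $\operatorname{Tr}a$. From the identity
$$(\operatorname{Tr}a)(\hat\rho_t-\rho_t)=\hat b-a-\operatorname{Tr}(\hat b-a)\,\hat\rho_t$$
we obtain
$$
\mathbb E\big[|\operatorname{Tr}A(\hat\rho_t-\rho_t)|\,\big|\,\mathfrak F_s\big]\le2\,\mathbb E_{\mathbb Q}\|a-b\|_1+\sum_{B\in\{A,I\}}\mathbb E_{\mathbb Q}|\operatorname{Tr}B(\hat b-b)|, \tag{14}
$$
where the sum has two terms, even if $A=I$.

For the first term, note that
$$
\|a-b\|_1\le|\operatorname{Tr}(a-b)|+\min(\operatorname{Tr}a,\operatorname{Tr}b)\,\Big\|\frac a{\operatorname{Tr}a}-\frac b{\operatorname{Tr}b}\Big\|_1 .
$$
The mean of $|\operatorname{Tr}(a-b)|$ is $\|\Pi_{s,t}(\rho_s-\hat\rho_s)\|_1$. By Pinsker's inequality,
$$\mathbb E_{\mathbb Q}\|a-b\|_1\le\sqrt{2D_j}+\beta(\tau).$$

For the remaining terms, let $f=\Phi_{s,t}\Psi_s/\|\Psi_s\|$ and $f_\pm=((I\pm B)/2)^{1/2}f$. Then
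$$\operatorname{Tr}(Bb)=\|f_+\|^2-\|f_-\|^2,\qquad\operatorname{Tr}(B\hat b)=\|Sf_+\|^2-\|Sf_-\|^2 .$$
Consider the two probability measures with densities $\|f_\pm\|^2$ and $\|Sf_\pm\|^2$ on the product of the noise space and $\{+,-\}$. By (11) and Lemma 3.3(b), their relative entropy is at most
$$\kappa_N\,\mathbb E_{\mathbb Q}\langle f,\mathcal Nf\rangle\le\kappa_N\lambda\tau .$$
Pinsker's inequality gives $\mathbb E_{\mathbb Q}|\operatorname{Tr}B(\hat b-b)|\le\sqrt{2\kappa_N\lambda\tau}$.

Finally, (7) and $\nu_T\le1+\lambda J\tau$ give $J^{-1}\sum_j\mathbb ED_j\le\kappa_N(1+\lambda\tau)$. Averaging (14) over $j$ and using Jensen's inequality yields the bound $2\beta(\tau)+4\sqrt{2\kappa_N(1+\lambda\tau)}$. Since $4\sqrt2\le6$, the theorem follows. ∎

### 3.6. Proof of Theorem 2.5

Let $n=2N$. Let $E_1,\dots,E_{n^2}$ be a Hilbert–Schmidt orthonormal basis of the Hermitian $n\times n$ matrices. For every matrix $X$,
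$$
\sum_aE_aXE_a=\operatorname{Tr}(X)I,\qquad\sum_a\operatorname{Tr}(E_aX)E_a=X. \tag{15}
$$
Take $H=0$ and any pure initial state. For each integer $j\ge0$, define the channels as follows:

- on $[j,j+\frac12)$, let $L_a=2E_a$ and $M_a=0$;
- on $[j+\frac12,j+1)$, let $L_a=0$ and $M_a=\sqrt{2/n}\,E_a$.

During the second half of each period, $\sum_aM_a^*M_a=2I$. Hence $\nu_j=1+j$.

*First, we show that $\rho_j$ is far from every state of rank at most $N$.* During the second half of a period, (1) reads $\dot\rho=2(I/n-\rho)$. Therefore $\rho_j\ge(1-e^{-1})I/n$ for $j\ge1$.

Let $\rho'$ have rank at most $N$, and let $P$ be the projection onto its range. Then
$$\operatorname{Tr}P(\rho'-\rho_j)=\operatorname{Tr}(I-P)\rho_j\ge(1-e^{-1})/2 .$$
Since $\|P\|_2\le\sqrt N$,
$$
\|\rho'-\rho_j\|_2\ge\frac{1-e^{-1}}{2\sqrt N}. \tag{16}
$$

*Second, we study the measurement made during one period.* Let $U$ be the value at time $j+\frac12$ of the solution of
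$$dU_t=-2nU_t\,dt+2\sum_aE_aU_t\,dY^a_t,\qquad U_j=I ,$$
and put $F=U^*U$. Nothing is detected in the second half of the period. So $\Pi_{j,j+1}\rho$ has density $\operatorname{Tr}(F\rho)$ with respect to $\mathbb Q$, and $\mathbb E_{\mathbb Q}F=I$.

Let $\varsigma_t$ solve (1) from $\varsigma_j=I/n$, and let $p_t=\operatorname{Tr}\varsigma_t^2$. By Itô's formula and (15), the drift of $p_t$ on $[j,j+\frac12]$ is
$$
8(1-np)+4\sum_a\big\|E_a\varsigma+\varsigma E_a-2\operatorname{Tr}(E_a\varsigma)\varsigma\big\|_2^2=16\big(1-2\operatorname{Tr}\varsigma^3+p^2\big)\ge16(1-p)^2 .
$$
Thus the mean $u(t)$ of $1-p_t$ satisfies $u'\le-16u^2$, which gives $u(j+\frac12)\le\frac18$.

We have $\varsigma_{j+1/2}=UU^*/\operatorname{Tr}F$ under the probability $(\operatorname{Tr}F/n)\cdot\mathbb Q$. Also, the operator norm of a density matrix is at least its purity. It follows that
$$
\mathbb E_{\mathbb Q}\|F\|\ge\tfrac78\,n. \tag{17}
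$$

*Third, we show that this measurement separates states.* The law of $\sum_aE_aY^a$ is invariant under unitary conjugation, and hence so is the law of $F$. We may therefore replace $F$ by $VFV^*$, where $V$ is an independent Haar unitary.

Let $w$ be the image under $V$ of a top unit eigenvector of $F$. Given $F$, the vector $w$ is uniform on the unit sphere. Given $F$ and $w$, the mean of $VFV^*$ is
$$
\frac{n\|F\|-\operatorname{Tr}F}{n-1}\,|w\rangle\langle w|+\text{a multiple of }I .
$$
For a traceless Hermitian matrix $\Delta$, Jensen's inequality now gives
$$
\|\Pi_{j,j+1}\Delta\|_1=\mathbb E_{\mathbb Q}|\operatorname{Tr}(F\Delta)|\ge\frac{n\,\mathbb E_{\mathbb Q}\|F\|-n}{n-1}\int|\langle w,\Delta w\rangle|\,dw .
$$
By (17) and $n\ge2$, the fraction is at least $3n/4$.

A standard complex Gaussian vector in $\mathbb C^n$ is a uniform unit vector times an independent radius of mean square $n$. So Lemma 3.4 shows that the integral is at least $\|\Delta\|_2/(3n)$. Hence $\|\Pi_{j,j+1}\Delta\|_1\ge\|\Delta\|_2/4$. Combining this with (16), we obtain
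$$
\|\Pi_{j,j+1}(\rho_j-\rho')\|_1\ge\frac{1-e^{-1}}{8\sqrt N}. \tag{18}
$$
Since $(1-e^{-1})^2/128>1/400$, Pinsker's inequality proves (a).

*Finally, we prove (b).* Take $m$ independent copies of the qubit system just constructed, that is, of the case $n=2$. Then $\nu_1=1+m$, and both $\rho_1$ and $\Pi_{1,2}$ are tensor products.

The affinity $\mathsf A(p,q)=\int\sqrt{dp\,dq}$ is multiplicative over product measures. It satisfies
$$
\mathsf A(p,q)^2\le1-\tfrac14\|p-q\|_1^2,\qquad\mathrm D(p\|q)\ge-2\log\mathsf A(p,q).
$$
Apply (18) to each qubit, with rank one. Since $(1-e^{-1})^2/256>1/700$, every pure product state $\pi$ satisfies
$$\mathsf A(\Pi_{1,2}\rho_1,\Pi_{1,2}\pi)\le e^{-m/1400}.$$
For a mixture $\rho'=\sum_{i=1}^Nw_i\pi_i$ of such states, subadditivity of the square root gives
$$
\mathsf A(\Pi_{1,2}\rho_1,\Pi_{1,2}\rho')\le\sum_{i=1}^N\sqrt{w_i}\,e^{-m/1400}\le\sqrt N\,e^{-m/1400}.
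$$
Taking $-2\log$ of both sides proves (b). ∎

## 4. Conclusions

The saving of the wave function method survives conditioning on an imperfect measurement record. A number of wave functions proportional to the mean number of undetected quanta suffices, in any dimension and with unbounded operators. For predicting the record, no low-rank description can do better in general, and trajectories that remain product vectors can do exponentially worse.

Two limitations remain. Our lower bound on the dependence on $\nu$ concerns the accumulated prediction error, so another recursive method might need fewer wave functions for one observable at one time. Also, Theorem 2.4 assumes a bounded loss rate and controls only time averages.
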